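\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ve{\varepsilon}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\cR{\mathcal R}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Reg}{Reg}
\allowdisplaybreaks

\begin{document}
\begin{abstract}
We prove that in a one-parameter family of number rings, of any degree and any Galois group, small units almost always come from units of the family itself. For instance, if $f\in\Z[X]$ is not a constant multiple of a square, then for almost all $n$ every solution of $t^2-f(n)u^2=1$ with $\log|t|<(\log n)^{3/2-\ve}$ is a value of a solution in polynomials. For solutions of size at most $n^A$, every interval $[N,N+N^{c/A^2}]$ contains only $O(N^\ve)$ exceptions.
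\end{abstract}

\title{The Pell equation and small units in polynomial families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\parskip=\medskipamount

\centerline{0. INTRODUCTION}

The question behind the papers of Hooley \cite{H}, Fouvry \cite{F} and Bourgain \cite{B} is how often, and for what reason, a Pell equation has a small solution. We first review what is known. For a positive non-square integer $D$, write $\ve_D=t+u\sqrt D$ for the fundamental solution of
\be\label{0.1}
t^2-Du^2=1,
\ee
and let $S^f(x,\alpha)$ count the $D\le x$ with $\ve_D\le D^{\frac12+\alpha}$. Hooley conjectured an asymptotic formula implying
\be\label{0.2}
S^f(x,\alpha)\asymp x^{\frac12}(\log x)^2
\ee
for every fixed $\alpha>0$, and proved it for $\alpha\le\frac12$. Lower bounds for $\frac12<\alpha\le1$ are the subject of \cite{F}, \cite{B} and \cite{X}. In the other direction, Reuss \cite{R} showed that $S^f(x,\alpha)=o(x)$ for $\alpha<\frac52$. Very recently Diao \cite{D2} obtained
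\be\label{0.3}
S^f(x,\alpha)\ll x^{1-c/\alpha^2}\qquad(\alpha\ge\tfrac52),
\ee
with enough uniformity in $\alpha$ to deduce that $\log\ve_D\gg(\log D)^{\frac32}(\log\log D)^{-\frac12}$ for almost all $D$.

The classical source of small solutions is a polynomial identity
\be\label{0.4}
\tau(X)^2-f(X)\upsilon(X)^2=1,\qquad \tau,\upsilon\in\Q[X].
\ee
One expects that a polynomial sequence $D=f(n)$ has no other systematic source. When $\deg f\ge2$, this follows neither from \eqref{0.3} nor from Hooley's conjecture, because $f$ takes fewer values up to $x$ than there are exceptions in \eqref{0.2}. Schinzel \cite{S} determined the $f$ for which the continued fraction of $\sqrt{f(n)}$ has bounded period, and a lower bound for $\ve_D$ in one particular family was derived in \cite{D1} from a conjecture of Browning and Wilsch.

We confirm this expectation. Call a solution $(t,u)$ of \eqref{0.1} with $D=f(n)$ \emph{parametric} if it equals $(\tau(n),\upsilon(n))$ for some solution of \eqref{0.4}.

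\begin{theorem}\label{T1}
Let $f\in\Z[X]$ have positive leading coefficient and not be a constant multiple of a square. There is $c=c(f)>0$ with the following properties.

{\rm (i)} For fixed $A\ge1$ and $\ve>0$, only $O(N^\ve)$ integers $n\in[N,N+N^{c/A^2}]$ admit a non-parametric solution with $|t|\le n^A$.

{\rm (ii)} For all but $O(N(\log N)^{-2})$ integers $n\le N$, every solution with
$$\log|t|\le c\,(\log n)^{\frac32}/\log\log n$$
is parametric.
\end{theorem}

Suppose that \eqref{0.4} forces $\upsilon=0$, as it does when $\deg f$ is odd or the leading coefficient is not a square. Then
\be\label{0.5}
|\{n\le N;\ \ve_{f(n)}\le n^A\}|\ll N^{1-c/A^2+\ve},
\ee
and $\ve_{f(n)}$ exceeds every fixed power of $n$ for almost all integers $n$ and almost all primes $n$. In general we get a criterion: $\ve_{f(n)}$ is polynomially bounded on a set of positive upper density if and only if \eqref{0.4} has a solution with $\upsilon\ne0$ that is integral at some integer, and hence along a progression. For $f=X$, part (i) localizes \eqref{0.3}, for each fixed $\alpha$, to all short intervals.

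Theorem \ref{T1} is the quadratic case of a specialization theorem for units, in the spirit of Hilbert's irreducibility theorem. Let $\Phi\in\Z[X,Y]$ be monic of degree $d\ge2$ in $Y$ and irreducible over $\overline\Q$. Put
\be\label{0.6}
\cR=\Z[X,Y]/(\Phi),\qquad \cR_n=\Z[Y]/(\Phi(n,Y)).
\ee
For $z\in\cR_n$, let $\Nm z$ be its norm and $\|z\|$ the largest modulus of a conjugate. We call $z$ \emph{generic} if it is the value at $X=n$ of a unit of $\cR\otimes\Q$.

\begin{theorem}\label{T2}
There is $c=c(\Phi)>0$ with the following properties. Fix $m\ge1$ and consider elements $z\in\cR_n$ with $0<|\Nm z|\le m$.

{\rm (i)} For fixed $A\ge1$ and $\ve>0$, only $O(N^\ve)$ integers $n\in[N,N+N^{c/A^2}]$ admit a non-generic such $z$ with $\|z\|\le n^A$.

{\rm (ii)} For all but $O(N(\log N)^{-2})$ integers $n\le N$, every such $z$ with
$$\log\|z\|\le c\,(\log n)^{\frac32}/\log\log n$$
is generic.
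\end{theorem}

Nothing is assumed about the genus, the Galois group or the signature. Let $r$ be the unit rank of $\cR_n$, and $s$ the rank of $(\cR\otimes\Q)^\times/\Q^\times$. It follows that for almost all $n$
\be\label{0.7}
\Reg(\cR_n)\gg(\log n)^r\Big(\frac{\sqrt{\log n}}{\log\log n}\Big)^{r-s}.
\ee
Families such as the simplest cubic fields have regulators of the least possible order $(\log n)^r$ because they carry a full system of parametric units. By \eqref{0.7}, a family can do this for a positive proportion of $n$ only if it carries such a system.

The argument is uniform enough to treat the fields defined by almost all polynomials of a given degree.

\begin{theorem}\label{T3}
Fix $d\ge2$ and $\ve>0$. Among the integer polynomials $g=Y^d+a_1Y^{d-1}+\cdots+a_d$ with $|a_i|\le Z^i$, a proportion tending to $1$ as $Z\to\infty$ define a number field in which every unit $z\ne\pm1$ satisfies
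\be\label{0.8}
\log\|z\|>(\log Z)^{\frac32-\ve}.
\ee
In particular the regulator is $\gg(\log Z)^{r(\frac32-\ve)}$, where $r$ is the unit rank.
\end{theorem}

The general inequality of Remak and Silverman \cite{Si} gives only $(\log Z)^r$.

Our tool is the determinant method of Bombieri and Pila \cite{BP}. Its approximate form, due to Heath-Brown \cite{HB}, was applied to \eqref{0.1} in \cite{R} and \cite{D2}. Two features of our proof already appear in Diao's work: the auxiliary polynomials are linear in the large variables, and cancellation among Taylor coefficients limits the cost of their size. Those papers start from the factorization $(t-1)(t+1)=Du^2$, which does not respect the condition $D=f(n)$ and has no analogue in higher degree.

We work with the unit itself. Suppose that $\cR_n$ contains a unit $z_n$ for many $n$ in a short interval, and that the conjugates of these units have comparable sizes. Multiplication by $z_n$ carries a reduced basis $1,\omega_1,\dots,\omega_{d-1}$ of $\cR_n$ to a basis that is reduced for a very skew norm, the same for all these $n$. Such bases give the rows of a non-singular integer matrix whose determinant is not much larger than $1$. Exchanging a row $z_n\omega_j$ for a new row $z_{n'}$ saves a power of $N$, so few exchanges are possible. This forces all but a few of the $z_n$ to be rational multiples of the values of one element $F\in\cR$. Either $F$ is a unit of $\cR\otimes\Q$, or a divisor estimate shows that there are few such $n$.

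We do not prove Hooley's conjecture: as in \eqref{0.3}, our power saving decays with $A$. Also, Theorem \ref{T2} concerns the orders $\cR_n$. It extends to the maximal orders where their index is bounded. Showing that the index is usually bounded is a square-free sieve problem, solved in the setting of Theorem \ref{T3} but not for general $\Phi$.

\section{Two Preliminary Lemmas}

Let $\Phi$ and $\cR$ be as in \eqref{0.6}. For a suitable integer $\nu$, the Puiseux expansions at infinity give $d$ embeddings
$$z\mapsto z^{(i)}\in\overline\Q((X^{-1/\nu}))\qquad(1\le i\le d)$$
of $\cR\otimes\Q$, and these series converge for large $|X|$. Put $\deg z=\max_i\deg z^{(i)}$. The first lemma provides a normal basis in the sense of Dedekind and Weber (compare \cite{Sc}); we include a proof.

\begin{lemma}\label{L1}
There is a $\Q[X]$-basis $\omega_0=1,\omega_1,\dots,\omega_{d-1}$ of $\cR\otimes\Q$ such that $e_j=\deg\omega_j>0$ for $j\ge1$, and
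\be\label{1.1}
\deg\det\big(\omega_j^{(i)}\big)=e_1+\cdots+e_{d-1}.
\ee
\end{lemma}

\begin{proof}
If $\deg z\le0$, the characteristic polynomial of $z$ has constant coefficients. Then $z$ is algebraic over $\Q$, and so $z\in\Q$ by absolute irreducibility. Thus $e_j>0$ for $j\geq1$ in any basis with $\omega_0=1$. Choose such a basis with $\sum e_j$ minimal.

Let $V\subset\overline\Q^{\,d}$ be the kernel of the matrix whose $(i,j)$ entry is the coefficient of $X^{e_j}$ in $\omega_j^{(i)}$. We must show that $V=0$. The action of $\mathrm{Gal}(\overline\Q/\Q)$ on coefficients permutes the embeddings, so $V$ is defined over $\Q$. If $\zeta$ is a primitive $\nu$-th root of unity, the substitution $X^{1/\nu}\mapsto\zeta X^{1/\nu}$ also permutes the embeddings, so $V$ is stable under $\mathrm{diag}(\zeta^{\nu e_j})$.

Hence, if $V\ne0$, it contains a non-zero rational vector $(c_j)$ on whose support the $e_j$ are congruent modulo $1$. Take $k$ in the support with $e_k$ maximal. Since the column $j=0$ is non-zero, $k\ne0$. Replacing $\omega_k$ by $\sum_jc_jX^{e_k-e_j}\omega_j$ gives a basis with smaller $\sum e_j$, a contradiction.
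\end{proof}

The second lemma is a divisor estimate, uniform in the polynomial.

\begin{lemma}\label{L2}
Let $P\in\Z[X]$ have degree $k\ge1$, let $\rho$ be a positive integer, and let $I$ be an interval of length $H\ge2$. The number of integers $n\in I$ with $P(n)\mid\rho$ is $O_\ve(k\rho^\ve)$. If $M\ge\max(10,k,\log\rho)$, it is also at most
\be\label{1.2}
M^{O(1)}H^{1-\frac1{8\log M}}.
\ee
\end{lemma}

\begin{proof}
The first assertion is the divisor bound. For the second, we may assume that $P$ is primitive. Discard the $O(k\sqrt H)$ integers within $\sqrt H$ of a complex root of $P$. The remaining $n$ satisfy $|P(n)|\ge H^{k/2}$. By Gauss's lemma, for each prime $p\mid\rho$,
\be\label{1.3}
v_p(P(n))=\sum_\theta v_p^+(n-\theta),\qquad v_p^+=\max(v_p,0),
\ee
where $\theta$ runs over the $k$ roots of $P$ in $\overline\Q_p$. For each $p\mid\rho$ choose one root $\theta_p$ uniformly at random, and put
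$$q(n)=\prod_{p\mid\rho}p^{\lceil v_p^+(n-\theta_p)\rceil}.$$
For each $n$ being counted, \eqref{1.3} shows that $q(n)\mid\rho$ and that the mean of $\log q(n)$ is at least $\frac1k\log|P(n)|\ge\frac12\log H$. So $q(n)\ge H^{1/4}$ with probability $\gg1/M$. Fix a choice of roots for which this inequality holds for a proportion $\gg1/M$ of our $n$.

For such an $n$, let $q$ be the least divisor of $q(n)$ with $q\ge H^{1/4}$. By minimality, either $q\le H^{1/2}$ or $q$ is prime. For given $q$, the condition $q\mid q(n)$ confines $n$ to one class modulo $q$, because $v_p(n-\theta_p)>j-1$ and $v_p(n'-\theta_p)>j-1$ imply $p^j\mid n-n'$. As $\rho$ has at most $2M$ prime factors, the number of these $n$ is
$$\ll M\sqrt H+H\sum_{q\mid\rho,\ q\ge H^{1/4}}\frac1q\ \le\ M\sqrt H+H^{1-\frac\sigma4}\prod_{p\mid\rho}(1-p^{\sigma-1})^{-1}$$
for any $0<\sigma<1$. Take $\sigma=1/(2\log M)$. Then $\sum_{p\mid\rho}p^{\sigma-1}\le\sum_{j\le2M}j^{\sigma-1}\ll\log M$, so the product is $M^{O(1)}$.
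\end{proof}

\section{A Determinant Estimate on a Short Interval}

In view of Theorem \ref{T3}, we allow the ring to vary with the large parameter $N$. Fix $d\ge2$, $B\ge2$ and an integer $m\ge1$. Implied constants, and constants denoted $C$, may depend on these. Write $L=\log N$.

Let $\cR$ be a commutative $\Z[X]$-algebra, free with basis $\omega_0=1,\omega_1,\dots,\omega_{d-1}$, whose structure constants have degree at most $B$. Put $\cR_n=\cR/(X-n)$, and define generic elements as before. Let $n_0\in\Z$. Suppose that we are given $d$ homomorphisms of $\Z[X]$-algebras $z\mapsto z^{(i)}$ from $\cR$ to the functions holomorphic on the disc $|X-n_0|\le N/B$, and numbers
\be\label{2.1}
W_0=1,\qquad W_1,\dots,W_{d-1}\ge N^{1/B},\qquad W=W_1\cdots W_{d-1},
\ee
such that throughout the disc
\be\label{2.2}
|\omega_j^{(i)}|\le BW_j,\qquad\big|\det\big(\omega_j^{(i)}\big)\big|\ge W/B.
\ee
We then say that $(\cR,n_0)$ is \emph{$B$-regular at scale $N$}.

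The matrix $\Omega(h)=\big(\omega_j^{(i)}(n_0+h)/W_j\big)_{i,j}$ and its inverse are bounded for $|h|\le N/B$. By Cauchy's estimate,
\be\label{2.3}
\Omega(h)=\sum_{k\ge0}\Omega_kh^k,\qquad|\Omega_k|\le C(B/N)^k.
\ee
If $n=n_0+h$ and $y=\sum y_j\omega_j\in\cR_n$, the conjugates of $y$ are given by
\be\label{2.4}
(y^{(i)})_i=\Omega(h)\tilde y,\qquad\text{where }\tilde y=(W_jy_j)_j.
\ee
In particular $|\tilde y|\le C\|y\|$.

Let $1\le A\le\sqrt L/\log L$ and set
\be\label{2.5}
\kappa=\frac1{4dB},\qquad a=\lceil16Bd^3A^2\rceil,\qquad c_0=\frac1{68B^2d^4},\qquad H=N^{c_0/A^2}.
\ee
We shall bound the size of the set $E$ of integers $n\in[n_0,n_0+H]$ for which $\cR_n$ contains a non-generic element $z_n$ with
\be\label{2.6}
0<|\Nm z_n|\le m,\qquad\|z_n\|\le N^A.
\ee
Fix one such $z_n$ for each $n\in E$.

We first sort $E$ by the sizes of the conjugates. The numbers $\ell_i=\log|z_n^{(i)}|$ satisfy $|\ell_i|\le(d-1)AL$ and $0\le\sum\ell_i\le\log m$. For $i<d$ let $x_i$ be a multiple of $\kappa L/d$ nearest to $\ell_i$, and put $x_d=-x_1-\cdots-x_{d-1}$. For large $N$ we have $|\ell_i-x_i|\le\kappa L$ for all $i$, and so
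\be\label{2.7}
\sum_ix_i=0,\qquad|x_i|\le T:=dAL.
\ee
There are $O(A^{d-1})$ possible vectors $x$. Fix one, and let $E_x$ be the corresponding part of $E$. With the notation
$$\|y\|_x=\max_i|y^{(i)}|e^{-x_i},$$
we have
\be\label{2.8}
\|z_n\omega_j\|_x\le BN^\kappa W_j\qquad(n\in E_x,\ 0\le j<d).
\ee

To an integer $n=n_0+h$ with $0\le h\le H$ and an element $y\in\cR_n$, attach the row vector
$$\mathbf r(n,y)=\big(h^ly_j\big)_{0\le l<a,\ 0\le j<d}\in\Z^{da}.$$
We claim that the determinant $\Delta$ of any $da$ such rows satisfies
\be\label{2.9}
|\Delta|\le(Ca)^{da}\,W^{-a}\,H^{da^2}\,N^{4d^3A^2}\prod_{\text{rows}}\|y\|_x.
\ee
The essential point is that the exponent $4d^3A^2$ does not grow with $a$.

To prove \eqref{2.9}, multiply the column $(l,j)$ by $W_j$. This multiplies $\Delta$ by $W^a$, and the $l$-th block of a row becomes $h^l\tilde y$. Next replace the $l$-th block by
$$\sum_{0\le k<a-l}\Omega_k\,h^{l+k}\tilde y.$$
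This is a block triangular column operation, and it multiplies the determinant by $(\det\Omega_0)^a$, where $|\det\Omega_0|\ge1/B$. We have $BH/N\le N^{-1/2}$ and $|\tilde y|\le Ce^T\|y\|_x$. So by \eqref{2.3} and \eqref{2.4}, the new entry in column $(l,i)$ is
$$h^l\Big(y^{(i)}+O\big(N^{-(a-l)/2}e^T\|y\|_x\big)\Big).$$
Its modulus is at most
\be\label{2.10}
C\|y\|_x\,H^l\,e^{x_i}\exp\Big(\max\big(0,\,2T-\tfrac12(a-l)L\big)\Big).
\ee
In the product of these bounds over the columns, the factors $e^{x_i}$ cancel by \eqref{2.7}. Moreover
$$d\sum_{k\ge1}\max\big(0,\,2T-\tfrac12kL\big)\le\frac{4dT^2}L=4d^3A^2L.$$
The determinant has $(da)!$ terms, and \eqref{2.9} follows.

We deduce that
\be\label{2.11}
\dim\mathrm{span}\{\mathbf r(n,z_n);\ n\in E_x\}<2a.
\ee
Suppose on the contrary that $\mathbf r(n_k,z_{n_k})$, $1\le k\le2a$, are linearly independent. The $n_k$ are distinct. Since $\Nm z_n\ne0$, the products $z_n\omega_j$ form a basis of $\cR_n\otimes\Q$. By Vandermonde's determinant, the rows
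\be\label{2.12}
\mathbf r(n_k,z_{n_k}\omega_j)\qquad(1\le k\le a,\ 0\le j<d)
\ee
therefore form a basis of $\Q^{da}$. Our $2a$ independent rows include the $a$ rows \eqref{2.12} with $j=0$. So they can be completed to a basis using $(d-2)a$ of the $(d-1)a$ rows \eqref{2.12} with $j\ge1$. Exactly $a$ rows with $j\ge1$ are left out. By \eqref{2.1} and \eqref{2.8}, the new basis has
$$\prod_{\text{rows}}\|y\|_x\le(BN^\kappa)^{da}\,W^aN^{-a/B}.$$
Its determinant is a non-zero integer, so \eqref{2.9} gives
\be\label{2.13}
1\le(Ca)^{da}\,H^{da^2}\,N^{4d^3A^2}\,N^{\kappa da}\,N^{-a/B}.
\ee
By \eqref{2.5}, each of the three middle factors is at most $N^{a/(4B)}$. Thus $N^{1/(4B)}\le(Ca)^d$. As $a\ll L$, this is false for large $N$, and \eqref{2.11} is proved.

Next we interpolate the $z_n$. Consider the vectors $G=(G_j)\in\Q[h]^d$ of degree less than $a$ such that
\be\label{2.14}
\sum_jG_j(n-n_0)\,(z_n)_j=0\qquad\text{for all }n\in E_x.
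\ee
By \eqref{2.11} they form a $\Q$-vector space of dimension greater than $(d-2)a$. A $k$-dimensional subspace of $\Q(h)^d$ projects injectively to some $k$ coordinates, so it contains at most $ka$ polynomial vectors of degree less than $a$ that are independent over $\Q$. Hence any basis of the solutions of \eqref{2.14} contains $d-1$ vectors that are independent over $\Q(h)$. The entries of $\mathbf r(n,z_n)$ are at most $N^{A+1}$. By Cramer's rule we may take these $d-1$ vectors to have integer coefficients of size $\exp(O(A^3L))$.

Form the vector of their signed maximal minors. It is non-zero and has degree less than $da$. Remove from $E_x$ the at most $da$ integers $n$ for which it vanishes at $h=n-n_0$, and call the remaining set $E_x'$. For $n\in E_x'$ the $d-1$ equations \eqref{2.14} are independent, so the vector of minors is proportional to the coordinate vector of $z_n$. Divide the minors by their greatest common divisor in $\Z[h]$. This gives $F_0,\dots,F_{d-1}\in\Z[h]$ without a common factor, again with coefficients of size $\exp(O(A^3L))$ by the standard bound for factors of a polynomial. The element $F=\sum_jF_j(X-n_0)\omega_j$ of $\cR$ satisfies
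\be\label{2.15}
F(n)=g_nz_n,\qquad g_n\in\Q^\times\qquad(n\in E_x').
\ee

There is a relation $\sum U_jF_j=1$ with $U_j\in\Q[h]$ of degree less than $da$. Cramer's rule, applied to the $O(a)$ linear equations for the coefficients of the $U_j$, yields a positive integer
\be\label{2.16}
\rho\in\sum_jF_j\,\Z[h],\qquad\log\rho\ll A^5L.
\ee
Let $\gamma_n$ be the greatest common divisor of the coordinates of $z_n$, so that $\gamma_n^d\mid\Nm z_n$. Then $|g_n|\gamma_n$ is the greatest common divisor of the coordinates of $F(n)$, and it divides $\rho$. The polynomial $P=\Nm F\in\Z[X]$ has degree $O(A^2)$, and
\be\label{2.17}
P(n)=(g_n\gamma_n)^d\,\frac{\Nm z_n}{\gamma_n^d}\quad\text{divides}\quad m!\,\rho^d\qquad(n\in E_x').
\ee

Assume that $E_x'$ is not empty. If $P$ were constant, it would be non-zero, so $F$ would be a unit of $\cR\otimes\Q$ by the Cayley--Hamilton theorem. Then \eqref{2.15} would make $z_n$ generic. So $P$ is not constant, and Lemma \ref{L2} applies to \eqref{2.17}. Its first bound gives $|E_x'|\ll N^\ve$ when $A$ is fixed. Its second bound holds with $M=L^4$. Summing over $x$, we arrive at the following statement.

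\begin{proposition}
Let $(\cR,n_0)$ be $B$-regular at scale $N$, with $N$ large in terms of $d,B,m$. Let $1\le A\le\sqrt L/\log L$ and $H=N^{c_0/A^2}$, where $c_0=(68B^2d^4)^{-1}$. Let $E$ be the set of integers $n\in[n_0,n_0+H]$ for which $\cR_n$ has a non-generic element satisfying \eqref{2.6}. Then
\be\label{2.18}
|E|\ll_{A,\ve}N^\ve,
\ee
and, uniformly in $A$,
\be\label{2.19}
|E|\ll L^{C_d}\,H\exp\Big(-\frac{c_0L}{32A^2\log L}\Big),
\ee
where $C_d$ depends only on $d$.
\end{proposition}

\section{Specialization of Units}

\begin{proof}[Proof of Theorem \ref{T2}]
Take the basis of Lemma \ref{L1}. After multiplying $\omega_1,\dots,\omega_{d-1}$ by a common denominator of the structure constants, $\cR'=\bigoplus_j\Z[X]\omega_j$ is a ring. There is an integer $b\ge1$ with $b\cR\subset\cR'$. If $z\in\cR_n$, then $bz\in\cR_n'$ has norm $b^d\Nm z$, and it is generic exactly when $z$ is.

Evaluate the Puiseux series using the principal branch of $X^{1/\nu}$ in the right half-plane, and take $W_j=N^{e_j}$. By Lemma \ref{L1} there is $B=B(\Phi)$ such that $(\cR',n_0)$ is $B$-regular at scale $N$ whenever $N$ is large and $N\le n_0\le2N$. We apply the Proposition to $\cR'$, with $b^dm$ in place of $m$.

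For (i), note that $bn^A\le N^{2A}$ when $n\le2N$ and $N$ is large. So \eqref{2.18}, with $2A$ in place of $A$, gives the assertion for any $c\le c_0/4$.

For (ii), take $A=2c\sqrt L/\log L$ with $c\le\frac12$, and cover $[N,2N]$ by $O(N/H)$ intervals of length $H$. By \eqref{2.19}, the number of exceptional $n$ in $[N,2N]$ is
\be\label{3.1}
\ll N L^{C_d-c_0/(128c^2)}.
\ee
This is $O(NL^{-2})$ if $c$ is small enough in terms of $\Phi$. It remains to sum over dyadic ranges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The polynomial $\Phi=Y^2-f(X)$ is irreducible over $\overline\Q$. When $f(n)>0$, a solution $(t,u)$ gives an element $z=t+uY\in\cR_n$ with $\Nm z=1$ and $\|z\|\le2|t|$. Suppose that $z$ is the value of a unit $\tau+\upsilon Y$ of $\cR\otimes\Q$. Then $\tau^2-f\upsilon^2$ is constant, and evaluation at $n$ shows that it equals $1$. So generic solutions are parametric, and Theorem \ref{T2} applies, after decreasing $c$.
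\end{proof}

We turn to \eqref{0.7}. By Hilbert's irreducibility theorem, $\cR_n$ is an order in a number field for almost all $n$. Let $\lambda_1\le\cdots\le\lambda_r$ be the successive minima of its logarithmic unit lattice. By \eqref{2.4}, applied to $\cR'$, every $z\in\cR_n\setminus\Z$ has $\|z\|\gg n^{1/B}$. Hence $\lambda_1\gg\log n$. The map
$$F\mapsto\Big(\log|F^{(i)}(n)|-\frac1d\log|\Nm F|\Big)_i$$
is a homomorphism on $(\cR\otimes\Q)^\times/\Q^\times$, so the generic units lie in a subspace of dimension at most $s$. If $s<r$, Theorem \ref{T2}\,(ii) therefore gives
\be\label{3.2}
\lambda_{s+1}\gg(\log n)^{\frac32}/\log\log n
\ee
for almost all $n$. Minkowski's second theorem now yields \eqref{0.7}.

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume $\ve<\frac12$. Almost all $g$ are irreducible. We use the sieve of Bhargava, Shankar and Wang \cite{BSW} in the following form: in our ordering, the set of $g$ whose discriminant is divisible by $p^2$ for some prime $p>p_0$ has upper density tending to $0$ as $p_0\to\infty$. For each fixed $p$, the density of those $g$ with discriminant divisible by $p^k$ tends to $0$ as $k\to\infty$. So, given $0<\eta<1$, there is $\iota_0$ such that the index $\iota$ of $\Z[Y]/(g)$ in the maximal order is at most $\iota_0$, outside a set of upper density $\eta$.

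Fix $a_1,\dots,a_{d-1}$, put $N=Z^d$, and let
\be\label{3.3}
\cR=\Z[X,Y]/(Y^d+a_1Y^{d-1}+\cdots+a_{d-1}Y+X)\cong\Z[Y].
\ee
Then $\cR_{a_d}=\Z[Y]/(g)$. The units of $\Q[Y]$ are constants, so generic elements are rational. Take $\omega_j=Y^j$ and $W_j=Z^j$. The structure constants have degree at most $1$ in $X$.

The discriminant in $Y$ of the polynomial in \eqref{3.3} has degree $d-1$ in $X$ and leading coefficient $\pm d^d$. Suppose that $|n_0|\le N$ and that $n_0$ is at distance at least $2\eta N$ from its zeros. On the disc $|X-n_0|\le\eta N$ the roots $Y^{(i)}$ are then holomorphic and at most $3Z$ in modulus, and
$$\big|\det\big(\omega_j^{(i)}\big)\big|\ge(\eta N)^{\frac{d-1}2}=\eta^{\frac{d-1}2}W.$$
So $(\cR,n_0)$ is $B$-regular at scale $N$, with $B$ depending only on $d$ and $\eta$.

If $\iota\le\iota_0$ and a unit $z\ne\pm1$ violates \eqref{0.8}, then $\iota z$ is a non-generic element of $\cR_{a_d}$. For large $Z$ it satisfies \eqref{2.6} with $m=\iota_0^d$ and $A=L^{\frac12-\ve}$. Cover the range of $a_d$ by consecutive intervals of length at most $H$. Those starting within $2\eta N$ of a zero of the discriminant contain $O(\eta N)$ integers. By \eqref{2.19}, the others contain $o(N)$ such values of $a_d$, uniformly in $a_1,\dots,a_{d-1}$. Letting $\eta\to0$ proves \eqref{0.8}. The regulator bound follows from Minkowski's second theorem.
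\end{proof}

Finally, the factor $N^\ve$ in Theorem \ref{T1}\,(i) cannot be replaced by a power of $\log N$. Take $f=X$, for which the only parametric solutions are $(\pm1,0)$. If $q\mid Q$, then
\be\label{3.4}
\Big(\frac{2Q^2}q+1\Big)^2-(Q^2+q)\Big(\frac{2Q}q\Big)^2=1.
\ee
Let $Q$ be the product of the first $k$ primes, let $N=Q^2$, and let $q$ run over the products of $j$ of these primes. For each fixed $j$ this gives $\binom kj\gg(\log N/\log\log N)^j$ exceptional integers, with $A=2$, within $(\log N)^{j+1}$ of $N$.

\end{document}
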